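\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Transcendental center conditions for period annuli
of planar polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The perturbations which preserve a period annulus of a polynomial vector
field are the zeros of its Bautin ideal. For the annulus of a
nondegenerate center this ideal is generated by algebraic functions of the
coefficients. We prove that for a general period annulus it is not. The
property fails for quartic perturbations of every definite homogeneous
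Hamiltonian of degree four, and also for a vector field all of whose
singular points in $\R^2$ are nondegenerate. For quintic perturbations of
the Hamiltonian $x^4+y^4$ the ideal is not even generated by solutions of
algebraic differential equations. In the positive direction, we show that
the ideal of a Hamiltonian annulus is algebraic if the monodromy at each
of the surrounded critical points is a single Dehn twist.
\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{family}
X_\lambda:\qquad \dot x=P(x,y,\lambda),\quad \dot y=Q(x,y,\lambda)
\end{equation}
be a family of planar vector fields, where $P,Q$ are real polynomials in
$x,y$ and in a small parameter $\lambda\in\R^m$. The main case is the
{\it complete family of degree $n$}, in which $\lambda$ consists of all
coefficients of a perturbation of $X_0$ of degree at most $n$. Suppose that
$X_0$ has a {\it period annulus}, that is, an open annulus filled by periodic
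orbits. On a transversal segment with coordinate $t$ the first return
map of (\ref{family}) has an expansion
\begin{equation}\label{expansion}
\mathcal P(t,\lambda)=t+\sum_{j\geq0}f_j(\lambda)(t-t_0)^j .
\end{equation}
The germs $f_j$ generate the {\it Bautin ideal} $\B\subset\C\{\lambda\}$
of the annulus, which depends neither on the segment nor on $t_0$
\cite{rou}. Its real zeros form the {\it center set}, the germ of the set
of parameters for which the periodic orbits persist.

Assume first that the annulus shrinks to a nondegenerate center. A change of
coordinates and time, algebraic in $\lambda$, brings the linear part to a
normal form with eigenvalues $\beta\pm i$. The first coefficient of the
displacement is then $e^{2\pi\beta}-1$, and modulo $\beta$ the others are
polynomials in the coefficients of the normalized field. Hence $\B$ is
generated by algebraic functions of $\lambda$, see \cite{bau,rou}. This
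fact makes the classical center problem a question of commutative algebra.

The purpose of this paper is to decide whether the same is true for an
arbitrary period annulus. The question comes up in the work of Gavrilov
\cite{gav} and of Fran\c{c}oise, Gavrilov and Xiao \cite{fgx}, who describe
the limit cycles bifurcating from an annulus by means of the blow-up of $\B$.
For quadratic systems the answer is affirmative, because their period annuli
belong to centers \cite{cop}. For generic Hamiltonian fields, perturbed within their
degree, the center set is linear by a theorem of Ilyashenko \cite{il69}.

We prove that the answer is affirmative for a large class of Hamiltonian
annuli and perturbations of any degree (Theorem \ref{positive}), but
negative in general (Theorem \ref{main}). The closest earlier result is
another theorem of Ilyashenko \cite{il72}: at a degenerate monodromic point
the focal values can be transcendental, so that the center--focus problem
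is not algebraically solvable. It suggests a negative answer in the presence
of a degenerate center. Our three examples go beyond this in different
directions.

In the first one a cubic Hamiltonian field is perturbed in degree four. The
annulus persists along a transcendental hypersurface, and the
non-Hamiltonian fields on this hypersurface have no center. In the second
one, the field
$$
\dot x=-y^3+xR,\quad \dot y=x^3+yR,\qquad
R=2\sigma xy+\nu(x^4+y^4)-2\mu x^2y^2
$$
has a period annulus if and only if
\begin{equation}\label{gamma}
\nu=\frac{\mu}{4}\left|
\frac{\Gamma(\frac34+\frac{i\sigma}2)}{\Gamma(\frac54+\frac{i\sigma}2)}
\right|^2 .
\end{equation}
It follows that center conditions cannot in general be written in terms of
elementary, Liouvillian or Pfaffian functions, or of Abelian integrals. The
third example shows that degenerate singular points are not the cause of
the transcendence. It has none in $\R^2$, and its center set is a
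characteristic curve of the Mathieu equation.

The only degree which we leave undecided is three. This case and some other
questions are stated at the end of section \ref{mainresult}.

\section{Bautin ideals and center sets}

\begin{definition}
A germ $f\in\C\{\lambda\}$ is algebraic if $A(\lambda,f)=0$ for some nonzero
polynomial $A$. It is differentially algebraic if $f$ and its partial
derivatives of all orders generate a field of finite transcendence degree
over $\C$. An ideal is called (differentially) algebraic if it is generated
by such germs.
\end{definition}
In one variable the second property means that $f$ satisfies an algebraic
differential equation. All the classes of functions named in the
introduction have it.

\subsection{The Bautin ideal of a closed loop}

Let $X_0=(-H_y,H_x)$, where $H$ is a real polynomial. Let $l$ be a closed
loop on a complex level curve $\{H=t_0\}$, avoiding the critical points of
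$H$. The holonomy of the complex foliation of $X_\lambda$ along $l$,
written in the coordinate $t=H$ on a transversal disc, is a germ
$$
\mathcal P_l(t,\lambda)=t+D_l(t,\lambda),\qquad D_l(t,0)=0 .
$$
The Taylor coefficients of $D_l$ at $t_0$ generate an ideal $\B(l)$,
contained in the maximal ideal $\m$ of $\C\{\lambda\}$. For an oval this is
the Bautin ideal of the annulus containing it.

Gavrilov and Iliev \cite{gi} proved, for one-parameter families, that the
leading term of $D_l$ is additive and invariant under conjugation. Part (iii)
below is their argument applied to ideals.

\begin{proposition}\label{loops}
$ $
\begin{enumerate}
\item[{\rm (i)}] The ideal $\B(l)$ does not change when $l$ is deformed
through loops lying on level curves of $H$ and avoiding the critical points.
\item[{\rm (ii)}] $\B(l^{-1})=\B(l)$ and $\B(l_1l_2)\subset\B(l_1)+\B(l_2)$.
\item[{\rm (iii)}] If $l=\prod g_j\delta^{e_j}g_j^{-1}$ and
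$e=\sum e_j\neq0$, then $\B(l)=\B(\delta)$.
\end{enumerate}
\end{proposition}
{\bf Proof.} By Krull's theorem $I=\bigcap_N(I+\m^N)$ for every ideal $I$. It
therefore suffices to compute modulo ideals $J\subset\m$ of finite
codimension. The germs $t+D(t,\lambda)$ with $D(t,0)=0$, taken modulo $J$,
form a group $G_J$. The inclusion $\B(l)\subset J$ means that
$\mathcal P_l$ is trivial in $G_J$. This proves (ii), as well as the
invariance of $\B(l)$ under conjugation. Further, $D_l$ modulo $J$ is a
holomorphic function of $t$ with values in the finite-dimensional space
$\m/J$. Its identical vanishing is preserved by analytic continuation,
which gives (i).

To prove (iii), put $I=\B(\delta)$ and $J=\m I+\m^N$. For any $G\in G_J$
Taylor's formula shows that both $\mathcal P_\delta\circ G$ and
$G\circ\mathcal P_\delta$ are equal to $G+D_\delta$. Thus
$\mathcal P_\delta$ is central in $G_J$ and $D_l\equiv eD_\delta$ modulo $J$.
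As $N$ is arbitrary, $I\subset\B(l)+\m I$. We also have $\B(l)\subset I$
by (i) and (ii), and Nakayama's lemma yields $\B(l)=I$. $\Box$

\medskip
We call a critical point $p$ of $H$ {\it simple} if it is nondegenerate, is
the only critical point on the complex curve $\{H=H(p)\}$, and $H$ is a
trivial fibration at infinity over a neighborhood of $H(p)$. The monodromy
about $H(p)$ is then the Dehn twist along the vanishing cycle $\delta_p$
\cite{agv}. The same is true for each {\it transport} of $\delta_p$ along a
path of typical values of $H$, with respect to the corresponding loop about
$H(p)$. By (i), all these transports have the same ideal $\B(\delta_p)$.

\begin{corollary}\label{twist}
Let $p$ be simple. If $l$ has a nonzero intersection number with a transport
$\delta$ of $\delta_p$, then $\B(\delta_p)\subset\B(l)$.
\end{corollary}
{\bf Proof.} The twist $T$ along $\delta$ inserts a copy of $\delta^{\pm1}$ at
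each crossing of $l$ with $\delta$. Hence $T(l)l^{-1}$ is a product of
conjugates of $\delta^{\pm1}$ with exponent sum $\pm\, l\cdot\delta\neq0$. By
Proposition \ref{loops},
$$
\B(\delta)=\B(T(l)l^{-1})\subset\B(T(l))+\B(l)=\B(l).\quad\Box
$$

\subsection{Hamiltonian annuli with algebraic Bautin ideal}

\begin{theorem}\label{positive}
Let $\gamma$ be an oval of $H$ such that all real critical points of $H$
inside $\gamma$ are simple. Then, for every family $(\ref{family})$, the
ideal $\B(\gamma)$ coincides with the Bautin ideal of each center inside
$\gamma$. In particular it is algebraic.
\end{theorem}
{\bf Proof.} We show by induction on the number of critical points inside
$\gamma$ that
\begin{enumerate}
\item[(a)] $\B(\gamma)=\B(\delta_p)$ for each of these points $p$;
\item[(b)] the homology class of $\gamma$ is an integer combination of
transports of these $\delta_p$.
\end{enumerate}
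The theorem follows from (a), since $H$ has an extremum inside $\gamma$.

Move $\gamma$ inwards through ovals until it meets a critical point. If it
shrinks to a center, it is the vanishing cycle of this center and there is
nothing to prove. Otherwise it meets a saddle $s$. The component of the real
level set through $s$ contains no other critical point, so it is a figure
eight with two loops $a,b$, possibly nested. Three families of ovals tend
to $a$, $b$ and $ab$. One of them contains $\gamma$. Choose
$\gamma',\gamma''$ in the other two. The critical points inside $\gamma$
are $s$ and those inside $\gamma'$ and $\gamma''$, so the induction
hypothesis applies to $\gamma'$ and $\gamma''$.

Transport the three ovals to a common level close to $H(s)$. Near the
figure eight this complex level curve is an annulus with core $\delta_s$
and two attached bands. Its fundamental group modulo the normal closure of
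$\delta_s$ is freely generated by $a,b$. Any two of the elements $a,b,ab$
generate this group. Therefore $\gamma$ lies in the normal closure of
$\gamma',\gamma'',\delta_s$. This proves (b) and gives
\begin{equation}\label{sum}
\B(\gamma)\subset\B(\gamma')+\B(\gamma'')+\B(\delta_s).
\end{equation}

Take Morse coordinates with $H=H(s)+\xi\eta$, such that $|\xi|$ increases
along the flow. The cycle $\delta_s$ is a circle $|\xi|={\rm const}$, so all
real orbits cross it in the same direction. Hence the intersection numbers
of the three ovals with $\delta_s$ are, up to sign, $1,1,2$. By Corollary
\ref{twist}, $\B(\delta_s)$ is contained in each of $\B(\gamma)$,
$\B(\gamma')$, $\B(\gamma'')$.

Conversely, since $\delta_s\cdot\gamma'\neq0$, property (b) for $\gamma'$
shows that $\delta_s$ has a nonzero intersection number with a transport of
$\delta_p$ for some $p$ inside $\gamma'$. By Corollary \ref{twist},
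$\B(\gamma')=\B(\delta_p)\subset\B(\delta_s)$. The same holds for $\gamma''$.
Together with (\ref{sum}) this shows that the four ideals are equal, and
(a) follows. $\Box$

\subsection{Main result}\label{mainresult}

Without a hypothesis on the interior of the annulus, algebraicity fails.

\begin{theorem}\label{main}
$ $
\begin{enumerate}
\item Let $H$ be any positive definite binary form of degree four and let
$n\geq4$. The Bautin ideal of the ovals of $H$ in the complete family of
degree $n$ is not algebraic. Moreover, the set of vector fields of degree at
most $n$ having a period annulus is not semialgebraic.
\item If $H=(x^4+y^4)/4$ and $n\geq5$, this Bautin ideal is not
differentially algebraic.
\item There is a vector field of degree $11$ with a rational first integral,
with only nondegenerate singular points in $\R^2$, and with a period annulus
whose Bautin ideal in the complete family of degree $n$ is not algebraic for
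any $n\geq11$.
\end{enumerate}
\end{theorem}
{\bf Remarks.}
\begin{enumerate}
\item The proof uses only the real zeros of $\B$. Thus no algebraic ideal
has the center set as its set of real zeros, and in part 2 no
differentially algebraic ideal does.
\item Part 1 includes the forms without multiple factors. These have a single
complex critical point and are regular at infinity. Hence nondegeneracy cannot be
omitted from the hypothesis of Theorem \ref{positive}.
\end{enumerate}

We need two lemmas. The first one reduces the theorem to the study of linear
subfamilies.

\begin{lemma}\label{restrict}
The restriction of a (differentially) algebraic germ to a linear subspace is
(differentially) algebraic. Suppose that $\B$ is (differentially) algebraic
and that, in a real linear subspace with coordinates $(\eta,\nu)$, the center set
is the graph of an analytic function $\nu=\psi(\eta)$. Then $\psi$ is
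(differentially) algebraic.
\end{lemma}
{\bf Proof.} If $A(\lambda,f)=0$, divide $A$ by the highest power of
$\lambda_1$ which divides it and put $\lambda_1=0$. This gives a nontrivial
equation for the restriction of $f$ to the hyperplane, and we continue by
induction. In the differential case it is enough to note that algebraic
relations between the derivatives of $f$ remain valid after restriction.

For the second claim, some generator of $\B$ has a nonzero restriction $f$ to
the subspace, and $f$ vanishes on the graph. In the algebraic case $f$
satisfies an equation $A_0+A_1f+\dots+A_kf^k=0$ with polynomial coefficients
and $A_0\neq0$. Then $A_0(\eta,\psi(\eta))=0$. In the differential case
replace $f$ by the last of its successive derivatives in $\nu$ which vanish on
the graph. Implicit differentiation expresses all derivatives of $\psi$ of
positive order rationally through the restrictions to the graph of the
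derivatives of $f$. These generate a field of finite transcendence
degree. $\Box$

\medskip
The second lemma is a transcendence criterion. It rests on Eisenstein's
theorem \cite{dp}: if a series $\sum_{s\geq1}\nu_s\mu^s$ with coefficients in
$\Q(i)$ is algebraic, then there is an integer $N>0$ such that
$N^s\nu_s\in\Z[i]$ for all $s$. For a prime $p$ we denote by $\Lambda_p$ the
ring of fractions $a/b$ with $a\in\Z[i]$, $b\in\Z$, $p\nmid b$.

\begin{lemma}\label{eisenstein}
For $j\in\Z$ let $a_j,b_j,e_j\in\{\pm1,\pm i\}$ and $d_j\in\Z[i]$, where
$d_j=0$ if and only if $j=0$. Let $\nu,c_j\in\C[[\mu]]$ satisfy $\nu(0)=0$,
$c_0=1$ and
\begin{equation}\label{recurrence}
(d_j+e_j\nu)c_j=\mu(a_jc_{j-1}+b_jc_{j+1}),\qquad j\in\Z .
\end{equation}
Put
$$
\kappa_k^+=\frac{\prod_{j=1}^kb_{j-1}a_j}{d_1^2\cdots d_{k-1}^2d_k},\qquad
\kappa_k^-=\frac{\prod_{j=1}^ka_{1-j}b_{-j}}{d_{-1}^2\cdots d_{1-k}^2d_{-k}} .
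$$
Assume that for infinitely many primes $p$ there is a $k$ such that the $d_j$
with $0<|j|<k$ are units of $\Lambda_p$, while
$\kappa_k^++\kappa_k^-\notin\Lambda_p$. Then $\nu$ is not algebraic.
\end{lemma}
{\bf Proof.} We use the continued fractions familiar from the theory of
Mathieu functions. Given $\nu$ and $c_0$, the equations (\ref{recurrence})
with $j\geq1$ determine $c_1,c_2,\dots$ uniquely, order by order in $\mu$.
Their solution is $c_j=\rho_1\cdots\rho_j$, where
$\rho_j=\mu a_j/(d_j+e_j\nu-\mu b_j\rho_{j+1})$. Hence
$\mu b_0c_1=T_1(\mu,\nu)$, where the series $T_j\in\Q(i)[[\mu,z]]$ are
defined by
$$
T_j=\frac{b_{j-1}a_j\mu^2}{d_j+e_jz-T_{j+1}},\qquad j\geq1 .
$$
A similar formula holds for $\mu a_0c_{-1}$. The equation with $j=0$ then
shows recursively that the coefficients $\nu_s$ of $\nu$ lie in $\Q(i)$.

Take $p$ and $k$ as in the statement. Define $\tilde T_j$ for $j<k$ by the
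same recursion, starting from $\tilde T_k=0$. Then
$\tilde T_1\in\mu^2\Lambda_p[[\mu,z]]$. For $j<k$ we have
$$
T_j-\tilde T_j=\frac{b_{j-1}a_j\mu^2\,(T_{j+1}-\tilde T_{j+1})}
{(d_j+e_jz-T_{j+1})(d_j+e_jz-\tilde T_{j+1})},
$$
so $T_1-\tilde T_1$ is $\mu^{2k}$ times a series with constant term
$\kappa_k^+$. Treating the negative indices in the same way, we bring the
equation with $j=0$ to the form
$$
e_0\nu=\mu^2F(\mu,\nu)+(\kappa_k^++\kappa_k^-)\mu^{2k}+O(\mu^{2k+1}),\qquad
F\in\Lambda_p[[\mu,z]] .
$$
By induction $\nu_s\in\Lambda_p$ for $s<2k$, and then
$\nu_{2k}\notin\Lambda_p$. As this happens for infinitely many $p$,
Eisenstein's theorem shows that $\nu$ is not algebraic. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} Propositions \ref{quartic}, \ref{quintic}
and \ref{nondegenerate} below exhibit linear subfamilies, of degrees $4$, $5$
and $11$, whose center sets are graphs of analytic functions. These functions
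are not algebraic, and the second one is not differentially algebraic. The
claims about the Bautin ideals follow from Lemma \ref{restrict}. The
remaining claim of part 1 is Corollary \ref{semialgebraic}. $\Box$

\medskip\noindent
{\bf Open questions}
\begin{enumerate}
\item Is the Bautin ideal of every period annulus algebraic in the complete
family of degree three?
\item Is the Bautin ideal of a Hamiltonian annulus algebraic whenever the
critical points surrounded by it are nondegenerate, even if their critical
values coincide? The field in part 3 of Theorem \ref{main} has nodes, so it
gives no information on this.
\item Can the Bautin ideal fail to be differentially algebraic when all
singular points are nondegenerate?
\end{enumerate}

\section{Examples}

In each of the following families the return map is a M\"obius
transformation, and its triviality amounts to a single equation. The use of
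this property of Riccati equations to produce continua of periodic orbits is
known for flows on the torus, see e.g.\ \cite{bkt}. We denote by $r,\theta$
the polar coordinates.

\subsection{Quartic perturbations of a homogeneous Hamiltonian}

Let $\mathcal H$ be the open convex cone of positive definite binary quartic
forms. For $H\in\mathcal H$ and a polynomial $R$ take
\begin{equation}\label{radial}
\dot x=-H_y+xR,\qquad \dot y=H_x+yR .
\end{equation}
Write $4H=r^4h(\theta)=\varrho^4$. Then $h$ is $\pi$-periodic, and Euler's
identity gives
\begin{equation}\label{polar}
\dot\theta=r^2h(\theta),\qquad \dot\varrho=\varrho R .
\end{equation}

\begin{proposition}\label{quartic}
Let $R=2\mu x+2(\nu+\mu y)(x^2+y^2)$ and regard $H,\mu,\nu$ as parameters. At
every point $(H_0,0,0)$, $H_0\in\mathcal H$, the center set of
$(\ref{radial})$ is the graph of an analytic germ $\nu=\psi(H,\mu)$ which is
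not algebraic.
\end{proposition}
{\bf Proof.} By (\ref{polar}), the orbits satisfy the Riccati equation
$$
\frac{d\varrho}{d\theta}=2\mu h^{-3/4}\cos\theta+2\nu h^{-1}\varrho
+2\mu h^{-5/4}\varrho^2\sin\theta .
$$
Its solutions are the quotients $\varrho=u/v$, where
\begin{equation}\label{linear}
\frac{d}{d\theta}\binom uv=A(\theta)\binom uv,\qquad
A=\begin{pmatrix}\nu h^{-1}&2\mu h^{-3/4}\cos\theta\\
-2\mu h^{-5/4}\sin\theta&-\nu h^{-1}\end{pmatrix}.
\end{equation}
Let $\Phi(\theta)$ be the fundamental matrix with $\Phi(0)=I$. Put
$S={\rm diag}(1,-1)$ and $M=S\Phi(\pi)$. From
$A(\theta+\pi)=SA(\theta)S$ we get
\begin{equation}\label{half}
\Phi(\theta+\pi)=S\Phi(\theta)M,\qquad \Phi(2\pi)=M^2 .
\end{equation}
The real matrix $M$ has determinant $-1$. Hence it is not scalar and
$M^2=({\rm tr}\,M)M+I$. The return map is the M\"obius transformation with
matrix $M^2$, so it is the identity if and only if ${\rm tr}\,M=0$. For
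$\mu=0$,
$$
{\rm tr}\,M=2\sinh\Big(\nu\int_0^\pi\frac{d\theta}{h}\Big).
$$
By the implicit function theorem the center set is a graph
$\nu=\psi(H,\mu)$, where $\psi$ is analytic in a connected neighborhood of
$\mathcal H\times\{0\}$ and $\psi(H,0)=0$.

Suppose that the germ of $\psi$ at $(H_0,0)$ is algebraic. By analytic
continuation so is its germ at $(H_*,0)$, where $H_*=(x^2+y^2)^2/4$. By Lemma
\ref{restrict} the series $\nu(\mu)=\psi(H_*,\mu)$ is algebraic too.

Take $H=H_*$, so that $h=1$, and $\nu=\nu(\mu)$. Then $M^2=I$, and $M$ fixes
the vector $(I+M)(1,0)^\top$, which is analytic in $\mu$. By (\ref{half}), the
solution of (\ref{linear}) with this initial value satisfies
$u(\theta+\pi)=u(\theta)$ and $v(\theta+\pi)=-v(\theta)$. For $\mu=0$ it is
the constant $(2,0)^\top$. After division by the mean value of $u$ we have
$$
u=\sum_{j\ \rm even}c_j(\mu)e^{ij\theta},\qquad
v=\sum_{j\ \rm odd}c_j(\mu)e^{ij\theta},\qquad c_0=1,
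$$
and (\ref{linear}) becomes
$$
\begin{array}{ll}
(ij-\nu)c_j=\mu(c_{j-1}+c_{j+1}), & j\ \mbox{even},\\[1mm]
(ij+\nu)c_j=i\mu(c_{j-1}-c_{j+1}),\quad & j\ \mbox{odd}.
\end{array}
$$
This is (\ref{recurrence}) with $d_j=ij$. Let $p$ be an odd prime and $k=p$.
The $d_j$ with $0<|j|<p$ are units of $\Lambda_p$. The numerators of
$\kappa_p^\pm$ are $\pm i$ and the denominators are $\pm ip\,((p-1)!)^2$.
Therefore
$$
\kappa_p^++\kappa_p^-=\frac{2}{p\,((p-1)!)^2}\notin\Lambda_p .
$$
By Lemma \ref{eisenstein} the series $\nu(\mu)$ is not algebraic, a
contradiction. $\Box$

\medskip
For $\mu\neq0$ the only singular point of these fields is the origin. It is
not a center, because $d\varrho/d\theta$ does not vanish identically at
$\varrho=0$.

\begin{corollary}\label{semialgebraic}
For $n\geq4$, the vector fields of degree at most $n$ having a period annulus
do not form a semialgebraic set.
\end{corollary}
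{\bf Proof.} Intersect this set with a small square about the origin in the
$(\mu,\nu)$-plane $H=H_*$. By (\ref{polar}), every periodic orbit turns once
about the origin and gives a fixed point of the M\"obius transformation
$M^2$. A period annulus therefore forces ${\rm tr}\,M=0$, and the
intersection is the graph of $\nu(\mu)$. A semialgebraic subset of the plane
with empty interior lies on an algebraic curve, whereas this graph does
not. $\Box$

\subsection{Quintic perturbations and the Gamma function}

Here the equation of the orbits is of Bernoulli type, a device which goes
back to the study of degenerate foci \cite{il72}. We use the following
generalization of H\"older's theorem, see \cite{hs}. Let $F\neq0$ be
meromorphic on $\C$ and satisfy $F(z+1)=b(z)F(z)$ with $b\in\C(z)$. If $F$
is differentially algebraic, then $b(z)=c\,g(z+1)/g(z)$ for some $c\in\C$ and
$g\in\C(z)$.

\begin{proposition}\label{quintic}
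Let $H=(x^4+y^4)/4$ and $R=2\sigma xy+\nu(x^4+y^4)-2\mu x^2y^2$. The center
set of $(\ref{radial})$ is the graph $(\ref{gamma})$, and the function on the
right-hand side of $(\ref{gamma})$ is not differentially algebraic.
\end{proposition}
{\bf Proof.} Put $\phi=2\arg(x^2+iy^2)\in[0,\pi]$. Then
$$
\sin\phi=2x^2y^2/\varrho^4,\qquad \dot\phi=4xy,\qquad
|\dot\phi|=2\sqrt2\,\varrho^2\sqrt{\sin\phi}.
$$
By (\ref{polar}), the function $w=\varrho^{-2}e^{\sigma\phi}$ satisfies
$$
\dot w=-2\varrho^2e^{\sigma\phi}(\nu-\mu\sin\phi)
=-\frac{e^{\sigma\phi}(\nu-\mu\sin\phi)}{\sqrt{2\sin\phi}}\,|\dot\phi| .
$$
In each quadrant $\phi$ runs once over $[0,\pi]$. Hence the return map is
$$
w\mapsto w-2\sqrt2\,(\nu J_{-1/2}-\mu J_{1/2}),
$$
where $J_a$ is Cauchy's beta integral
$$
J_a=\int_0^\pi e^{\sigma\phi}\sin^a\phi\,d\phi=
\frac{\pi e^{\pi\sigma/2}\,\Gamma(a+1)}
{2^a\,\Gamma(1+\frac{a+i\sigma}2)\,\Gamma(1+\frac{a-i\sigma}2)} .
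$$
The return map is the identity if and only if $\nu=\frac\mu4F(i\sigma/2)$,
with
$$
F(z)=\frac{\Gamma(\frac34+z)\Gamma(\frac34-z)}
{\Gamma(\frac54+z)\Gamma(\frac54-z)} .
$$
This is (\ref{gamma}). If $\mu F(i\sigma/2)$ were differentially algebraic,
then so would be its derivative in $\mu$, and hence $F$. But
$$
\frac{F(z+1)}{F(z)}=\frac{(z+\frac34)(z-\frac14)}{(z+\frac54)(z+\frac14)}
$$
has two zeros and no poles in $\frac14+\Z$. A function $c\,g(z+1)/g(z)$ has
equally many zeros and poles in each class modulo $\Z$. Thus $F$ is not
differentially algebraic. $\Box$

\subsection{A vector field with nondegenerate singular points}

Let $\ell_1,\ell_2$ be real polynomials of degree at most one. Put
$$
s=r^2-1,\quad U=x-(x+y)s+\ell_1,\quad u=r^2U,\quad v=y+xs+\ell_2 .
$$
We consider the vector fields $(P,Q)$ of degree $11$ for which $P\,dy-Q\,dx$
is the form
\begin{equation}\label{form}
\begin{split}
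\omega_{\mu,\nu}={}&r^2(u\,dv-v\,du)\\
&-\left[(1+\nu)u^2+v^2+2\mu\,U^2\,{\rm Re}\,(x+iy)^4\right](x\,dy-y\,dx).
\end{split}
\end{equation}

\begin{proposition}\label{nondegenerate}
For almost all sufficiently small $\ell_1,\ell_2$, the field with $\mu=\nu=0$
has a rational first integral, only nondegenerate singular points in $\R^2$,
and a period annulus near the unit circle. The center set of this annulus in
the family $(\ref{form})$ is the graph of an analytic germ $\nu(\mu)$ which
is not algebraic.
\end{proposition}
{\bf Proof.} Let $\Theta=\arg(u+iv)-\theta$. Then
$\omega_{0,0}=r^2(u^2+v^2)\,d\Theta$, and
$\tan\Theta=(xv-yu)/(xu+yv)$ is a rational first integral. For
$\ell_1=\ell_2=0$ we have near the unit circle
$$
u+iv=(x+iy)(1+is)+O(s^2),\qquad \Theta=s+O(s^2).
$$
Hence, for small $\ell_1,\ell_2$, the function $\Theta$ is single-valued in a
fixed neighborhood of this circle and $\partial\Theta/\partial r>0$ there. Its
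level curves near $\Theta=0$ fill a period annulus.

There are three kinds of singular points.
\begin{itemize}
\item At the origin the linear part of $\omega_{0,0}$ is
$-v(0)^2(x\,dy-y\,dx)$. It is nondegenerate if $\ell_2(0)\neq0$.
\item Let $r\neq0$ and $u=v=0$. By Sard's theorem, for almost all
$\ell_1,\ell_2$ the functions $u,v$ are local coordinates at every such point.
The linear part of $\omega_{0,0}$ is then a nonzero multiple of
$u\,dv-v\,du$.
\item The other singular points are the zeros of $d\Theta$ in the domain
$r^2(u^2+v^2)\neq0$. Fix a point of this domain and add to $\ell_1,\ell_2$
affine functions $m_1,m_2$ vanishing at it. The value of $d\Theta$ at the point
changes by $(u\,dm_2-r^2v\,dm_1)/(u^2+v^2)$, which is an arbitrary covector.
By the parametric transversality theorem, all zeros of $d\Theta$ are
nondegenerate for almost all $\ell_1,\ell_2$.
\end{itemize}

It remains to find the center set. Since
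$U^2\,{\rm Re}\,(x+iy)^4=u^2\cos4\theta$, the orbits in the annulus satisfy
$$
u\frac{dv}{d\theta}-v\frac{du}{d\theta}=v^2+(1+\nu+2\mu\cos4\theta)u^2 .
$$
This says that $[u:v]=[\chi:-\chi']$ for a solution $\chi(\theta)$ of the
Mathieu equation
\begin{equation}\label{mathieu}
\chi''+(1+\nu+2\mu\cos4\theta)\chi=0 .
\end{equation}
As $\partial\Theta/\partial r>0$, the ratio $[u:v]$ is a coordinate on the
section $\theta=0$. In this coordinate the return map is the M\"obius
transformation $N^4$, where $N\in SL_2(\R)$ is the transition matrix of
$(\chi,-\chi')$ over $[0,\pi/2]$. For small $\mu,\nu$ the eigenvalues of $N$
are close to $\pm i$. Hence $N^4$ is scalar if and only if ${\rm tr}\,N=0$.
For $\mu=0$ the function ${\rm tr}\,N=2\cos(\frac\pi2\sqrt{1+\nu})$ has a
simple zero at $\nu=0$. The center set is therefore a graph $\nu=\nu(\mu)$
with $\nu(0)=0$.

On this graph $N$ has the simple eigenvalue $i$. It yields a solution of
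(\ref{mathieu}) which is analytic in $\mu$ and can be normalized as
$$
\chi=\sum_{j\in\Z}c_j(\mu)e^{i(4j+1)\theta},\qquad c_0=1 .
$$
Substitution in (\ref{mathieu}) gives
$$
(d_j-\nu)c_j=\mu(c_{j-1}+c_{j+1}),\qquad d_j=8j(2j+1).
$$
Let $p=2k+1$ be a prime. Among the $d_j$ with $0<|j|\leq k$, only $d_k$ is
divisible by $p$. Hence $\kappa_k^-\in\Lambda_p$ and
$\kappa_k^+\notin\Lambda_p$. By Lemma \ref{eisenstein}, the germ $\nu(\mu)$
is not algebraic. $\Box$

\begin{thebibliography}{99}

\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko,
{\it Singularities of Differentiable Maps}, vol. 2, Birkh\"auser, 1988.

\bibitem{bau} N. N. Bautin, On the number of limit cycles which appear with
the variation of coefficients from an equilibrium position of focus or center
type, {\it Mat. Sb.} {\bf 30} (1952), 181--196.

\bibitem{bkt} V. M. Buchstaber, O. V. Karpov, S. I. Tertychniy, Rotation
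number quantization effect, {\it Theoret. Math. Phys.} {\bf 162} (2010),
211--221.

\bibitem{cop} W. A. Coppel, A survey of quadratic systems,
{\it J. Differential Equations} {\bf 2} (1966), 293--304.

\bibitem{dp} B. M. Dwork, A. J. van der Poorten, The Eisenstein constant,
{\it Duke Math. J.} {\bf 65} (1992), 23--43.

\bibitem{fgx} J.-P. Fran\c{c}oise, L. Gavrilov, D. Xiao, Hilbert's 16th
problem on a period annulus and Nash space of arcs, {\it Math. Proc.
Cambridge Philos. Soc.} {\bf 169} (2020), 377--409.

\bibitem{gav} L. Gavrilov, Cyclicity of period annuli and principalization of
Bautin ideals, {\it Ergodic Theory Dynam. Systems} {\bf 28} (2008),
1497--1507.

\bibitem{gi} L. Gavrilov, I. D. Iliev, The displacement map associated to
polynomial unfoldings of planar Hamiltonian vector fields,
{\it Amer. J. Math.} {\bf 127} (2005), 1153--1190.

\bibitem{hs} C. Hardouin, M. F. Singer, Differential Galois theory of linear
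difference equations, {\it Math. Ann.} {\bf 342} (2008), 333--377.

\bibitem{il69} Yu. S. Ilyashenko, The appearance of limit cycles under a
perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a
polynomial, {\it Mat. Sb.} {\bf 78} (1969), 360--373.

\bibitem{il72} Yu. S. Ilyashenko, Algebraic nonsolvability and almost
algebraic solvability of the center--focus problem, {\it Funct. Anal. Appl.}
{\bf 6} (1972), 197--202.

\bibitem{rou} R. Roussarie, {\it Bifurcation of Planar Vector Fields and
Hilbert's Sixteenth Problem}, Progr. Math. 164, Birkh\"auser, 1998.

\end{thebibliography}
\end{document}
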